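# Exact modularity, optimal communities, and hierarchy in a social network model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal community structure of the social distance model of Boguñá, Pastor-Satorras, Díaz-Guilera, and Arenas. Consider one social feature, homophily $1<\alpha<2$, and any fixed average degree at which a giant component exists. We prove that the maximum modularity satisfies $1-Q^*\sim CN^{-(\alpha-1)/\alpha}$, and we express $C$ through the densities of the giant component. Every nearly optimal partition cuts that component into intervals of social space with a common length of order $N^{1/\alpha}$. The result extends to all intermediate resolutions, and a single nested family of partitions is nearly optimal on all these scales.

---

Many networks can be described by placing their vertices in a hidden space and linking nearby vertices more often than distant ones. Such a rule contains no predefined groups, yet the resulting networks appear to split into communities. It is natural to ask what these communities are, how large they are, and how well they can be separated.

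The social distance model of Boguñá *et al.* [1] was proposed to explain three traits of social networks, which are now understood to different extents. (i) *Clustering*: its limiting value was calculated in Ref. [1]. (ii) *Degree correlations*: assortative mixing was observed there numerically, and has since been derived for homogeneous spatial networks [2] and explored in further simulations [3]. (iii) *Community structure*: Ref. [1] applied the Girvan–Newman algorithm [4] to networks of $10^3$ vertices and found, for $\alpha$ close to 1, a hierarchy with a cumulative size distribution near $1/s$. We know of no derivation of the community structure of this model.

The standard way to define communities independently of an algorithm is to maximize the modularity [5,6]. Its asymptotic behavior is known for rings and has been estimated for lattices [7–9]. It tends to one in spatial preferential attachment graphs [10] and in threshold hyperbolic graphs [11]. Balogh, Kovács, and Palla [12] obtained rates for growing hyperbolic networks, but only for partitions into equal sectors and at temperatures corresponding to $\alpha>2$. Davis and Sethuraman [13] identified optimal partitions of geometric graphs with diverging degrees and a bounded number of communities. For long-range percolation, mixing and isoperimetric exponents are known [14,15]. None of these works gives the leading term of the unrestricted optimum, or the form of the optimal communities, for a random spatial network of fixed average degree.

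In this paper we obtain both for the social distance model. The main step shows that the number of cut edges of any good partition is bounded below by a nonlocal perimeter, multiplied by the square of the percolation probability. Nonlocal perimeters are known to arise from deterministic long-range lattice models [16]. Here the graph is sparse and disconnected, and the partition may adapt to every random edge.

The model is defined as follows. We place $N$ individuals independently and uniformly in $[0,N]$; any other density can be absorbed into the length $b$ below. Individuals at $x$ and $y$ are joined independently with probability $r(x-y)$, where

$$r(x)=\frac{1}{1+(|x|/b)^\alpha},\qquad \langle k\rangle=\int_{\mathbb R}r(x)\,dx=\frac{2\pi b}{\alpha\sin(\pi/\alpha)}. \tag{1}$$

We call this graph $G_N$. The proofs use only that $r$ is even, nonincreasing in $|x|$, and asymptotic to $(b/|x|)^\alpha$.

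Let $G_\infty$ be the same model on a Poisson process of unit density on the line. It is ergodic under translations, obeys the Mecke formula for sums over vertices and edges, and has almost surely at most one infinite component [17,18]. Let $\theta$ and $\phi$ be the fractions of vertices and of edges in that component. Thus $\nu=\phi\langle k\rangle$ is its total degree per unit length. Throughout, we fix $1<\alpha<2$ and $b$ with $\theta>0$. This holds for all large $b$, by comparison with the site-bond model of Ref. [19].

The volume $\mathrm{vol}(A)$ of a set of vertices is the sum of their degrees. For a partition of $G_N$ into communities $A$, let $W$ be the number of edges joining different communities, and let $S=\sum_A\mathrm{vol}(A)^2$. If $G_N$ has $m$ edges, the modularity at resolution $\gamma$ is

$$Q_\gamma=1-\frac Wm-\gamma\frac{S}{4m^2}. \tag{2}$$

The usual modularity has $\gamma=1$. We write $Q^*_\gamma$ for the maximum over all partitions, and call a partition *$\varepsilon$-optimal* if $1-Q_\gamma\le(1+\varepsilon)(1-Q_\gamma^*)$. "With high probability" (whp) means with probability tending to one as $N\to\infty$.

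We can now state the result. Let $\gamma=\gamma_N$ be any sequence with $N^{1-\alpha}\ll\gamma\ll N$, and define

$$\ell=b\left[\frac{2\theta^2}{(2-\alpha)\langle k\rangle\phi^2}\,\frac N\gamma\right]^{1/\alpha}. \tag{3}$$

The condition on $\gamma$ says exactly that $1\ll\ell\ll N$. The following three statements hold.

(a) *Maximum modularity.* With high probability,

$$1-Q^*_\gamma=(1+o(1))\,\frac{\alpha}{\alpha-1}\,\frac{\gamma\phi^2\ell}{N}. \tag{4}$$

In particular,

$$N^{(\alpha-1)/\alpha}\,(1-Q_1^*)\longrightarrow\frac{\alpha b}{\alpha-1}\left[\frac{2\theta^2\phi^{2\alpha-2}}{(2-\alpha)\langle k\rangle}\right]^{1/\alpha}\quad\text{in probability.} \tag{5}$$

(b) *Optimal communities.* The largest component has $(\theta+o(1))N$ vertices whp. For every $\zeta>0$ there is an $\varepsilon>0$ such that, whp, every $\varepsilon$-optimal partition has the following form. There are distinct communities $A_i$ and disjoint intervals $I_i$, with lengths in $[(1-\zeta)\ell,(1+\zeta)\ell]$ and total length at least $(1-\zeta)N$. All but $\zeta N$ vertices of the largest component lie in $\bigcup_i(A_i\cap I_i)$.

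(c) *Hierarchy.* Call an edge *pendant* if it is a bridge and one of the two parts it separates has at most $R$ vertices. Tile the line by intervals of length $\ell$, from any deterministic origin. Delete the edges that join different tiles, except the pendant ones, and take the remaining components as communities. For every $\varepsilon>0$ there is an $R$, independent of $\gamma$, for which this partition is $\varepsilon$-optimal with probability at least $1-\varepsilon$ when $N$ is large. Dyadic tilings give nested partitions.

To prove these statements, put $\sigma=\alpha-1\in(0,1)$. Since $m/N\to\langle k\rangle/2$ in probability, Eqs. (2) and (3) give, uniformly over partitions,

$$1-Q_\gamma=(1+o(1))\frac{\gamma\phi^2\ell}{N}\,F,\qquad F=\frac{(1-\sigma)W}{\theta^2b^\alpha N\ell^{-\sigma}}+\frac{S}{\nu^2N\ell}. \tag{6}$$

Statement (a) therefore says that $\min F$ tends to $F_0=1+1/\sigma$.

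We first show that the infinite component is visible in a finite window. Let $\mathcal C_L$ be the largest component of the graph induced by $G_\infty$ on $[0,L]$, with its volume computed in that induced graph. We claim that

$$|\mathcal C_L|/L\to\theta,\qquad \mathrm{vol}(\mathcal C_L)/L\to\nu\qquad\text{in probability.} \tag{7}$$

Laws of this type are known for lattices and for other connection functions [15,20]. The short proof below combines Berger's enlarged windows [21] with a relative entropy comparison, as used in Ref. [22].

Fix $K>0$. Let $Z_L$ be the largest number of vertices of $[0,L]$ that belong to a single component of the graph induced on $[-K,L+K]$. Choose such a maximal set in $[0,L]$ and, by the translated rule, one in $[L,2L]$. Let $t$ be the smaller of their sizes. Now add each missing edge between vertices of $[0,2L]$ independently with probability $q$, and let $Z'_{2L}$ be the new value of $Z_{2L}$. The two sets remain unconnected with probability at most $e^{-qt^2}$, and $te^{-qt^2}\le q^{-1/2}$. Hence

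$$\mathbb EZ'_{2L}\ge2\,\mathbb EZ_L-q^{-1/2}.$$

Next condition on the positions, with $n_0$ vertices in $[0,2L]$. The addition changes the law of each pair by a relative entropy of at most $q^2/r(2L)$. By Pinsker's inequality, the total variation distance between the two graphs is at most $n_0q/\sqrt{r(2L)}$. Both $Z_{2L}$ and $Z'_{2L}$ lie in $[0,n_0]$, so $\mathbb EZ'_{2L}-\mathbb EZ_{2L}\le CqL^{2+\alpha/2}$ for $L\ge1$. Choosing $q=L^{-(4+\alpha)/3}$ gives

$$\frac{\mathbb EZ_{2L}}{2L}\ge\frac{\mathbb EZ_L}{L}-CL^{-(2-\alpha)/6}, \tag{8}$$

with $C$ independent of $K$.

Fix $L_0\ge1$. By uniqueness, the vertices of the infinite component $\mathcal C_\infty$ in $[0,2L_0]$ are joined to one another within some finite window. We can therefore choose $K$ so that $\mathbb EZ_L\ge\theta L-1$ for all $L\in[L_0,2L_0]$. Iterating Eq. (8), and using $\mathbb E|\mathcal C_{L+2K}|\ge\mathbb EZ_L$, we find

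$$\liminf_{L\to\infty}\mathbb E|\mathcal C_L|/L\ge\theta-L_0^{-1}-C'L_0^{-(2-\alpha)/6}.$$

As $L_0$ is arbitrary, this lower limit is at least $\theta$.

Call a vertex *large* if its component has more than $R$ vertices. The density of large vertices in $G_\infty$ decreases to $\theta$ as $R\to\infty$. All vertices of $\mathcal C_\infty$ are large, and so are those of $\mathcal C_L$ unless $|\mathcal C_L|\le R$. It follows that the symmetric difference of $\mathcal C_L$ and $\mathcal C_\infty\cap[0,L]$ has mean size $o(L)$. Degrees have finite second moment, so by the Cauchy–Schwarz inequality its mean volume is also $o(L)$. The mean number of edges leaving $[0,L]$ is $O(L^{1-\sigma})$. The ergodic theorem now yields Eq. (7).

Equation (7) also holds for $G_N$ on any interval whose length $L\to\infty$ is at most a fixed fraction, less than one, of $N$. Indeed, on configurations with $i$ vertices in that interval, the law of $G_N$ has density

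$$\frac{\mathbb P(\mathrm{Poisson}(N-L)=N-i)}{\mathbb P(\mathrm{Poisson}(N)=N)}=O\Big(\sqrt{N/(N-L)}\Big)$$

with respect to the Poisson law.

For bounds in the other direction, let $G^+$ be the infinite graph with density $1+\varepsilon'$. On an event $\Omega$ of probability tending to one, it has at least $N$ vertices in $[0,N]$. Choosing $N$ of them at random realizes $G_N$ as a subgraph of $G^+$. Let $\theta^+$ and $\nu^+$ be the number and total degree of the large vertices of $G^+$ per unit length. For fixed $R$ these quantities are continuous in the density, since they depend only on the graph ball of radius $R$ around a vertex. We can thus bring them arbitrarily close to $\theta$ and $\nu$ by taking $R$ large and then $\varepsilon'$ small. By the ergodic theorem,

$$\#\{\text{large vertices of }G_N\}\le(\theta^++o(1))N\quad\text{whp}. \tag{9}$$

Together with Eq. (7), this proves the first sentence of (b).

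We next evaluate the partition described in (c). Suppose an edge $xy$ of $G_N$ is not pendant, and remove it from $G^+$. Then either both $x$ and $y$ are still large, or they are joined by a path with fewer than $R$ edges. As $|x-y|\to\infty$, the graph balls of radius $R$ around $x$ and $y$ become disjoint and independent. The second alternative then has vanishing probability, and the probability of the first factorizes.

A pair at distance $h$ straddles two tiles for a fraction $\min(h/\ell,1)$ of its positions. Pairs at bounded distance contribute only $O(N/\ell)$ to the mean of $W$. The Mecke formula therefore gives

$$\mathbb E[W;\Omega]\le(1+o(1))(\theta^+)^2N\int_0^\infty r(h)\min(h/\ell,1)\,dh=(1+o(1))\frac{(\theta^+)^2b^\alpha N\ell^{-\sigma}}{\sigma(1-\sigma)}. \tag{10}$$

To bound $S$, call a component of the graph induced by $G_N$ on a tile a *piece*. Each community consists of pieces joined by pendant edges, and these form a tree because pendant edges are bridges. Orient each such edge towards a part with at most $R$ vertices. Some piece $D$ has no incoming edge. The rest of the community lies in the small parts attached to $D$, each of volume at most $R^2$. The volume of the community is thus at most $\mathrm{vol}(D)+R^2X_D$, where $X_D$ counts the edges from $D$ to other tiles.

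For a tile $\Lambda$, define three quantities in $G^+$: the total degree $V_\Lambda$ of its vertices, the total degree $U_\Lambda$ of its large vertices, and the number $X_\Lambda$ of edges leaving it. A piece whose vertices are not large in $G^+$ has volume at most $R^2$. Hence $\sum_{D\subset\Lambda}\mathrm{vol}(D)^2\le U_\Lambda^2+R^2V_\Lambda$, and Minkowski's inequality gives

$$S\le\sum_\Lambda\Big(U_\Lambda+R\sqrt{V_\Lambda}+R^2X_\Lambda\Big)^2,$$

where the sum runs over the $N/\ell+O(1)$ tiles meeting $[0,N]$. By the mean ergodic theorem, $V_\Lambda/\ell$ converges in $L^2$, and $U_\Lambda/\ell\to\nu^+$ in $L^2$. Moreover $X_\Lambda\le V_\Lambda$ and $\mathbb EX_\Lambda=O(\ell^{1-\sigma})$, so $X_\Lambda/\ell\to0$ in $L^2$. Thus $\mathbb E[S;\Omega]\le(1+o(1))(\nu^+)^2N\ell$. With Eq. (10), this partition satisfies

$$\mathbb E[F;\Omega]\le\frac1\sigma\Big(\frac{\theta^+}{\theta}\Big)^2+\Big(\frac{\nu^+}{\nu}\Big)^2+o(1), \tag{11}$$

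and the right-hand side can be made arbitrarily close to $F_0$.

We now turn to the lower bound, which must hold for all partitions at once, including those that ignore the geometry. We shall extract from each partition a coloring of the segment, and show that every long edge between different colors costs one cut edge somewhere.

Put $\tau=(2-\alpha)/5$. Divide $[0,N]$ into *cells* of length $u=\ell^{\sigma(1-\tau)}$. Group them into *blocks* of $j=\lceil\ell^{2\sigma\tau}\rceil$ consecutive cells, of length $w=ju$, and ignore an incomplete last block. Since $\sigma(1+\tau)<1$ and $2(1-\tau)>\alpha(1+\tau)$, there is a $c>0$ such that, for large $N$,

$$1\ll u\ll\ell^\sigma,\qquad \ell^\sigma\log\ell\ll w\ll\ell,\qquad u^2r(w)\ge\ell^{c}. \tag{12}$$

The *core* of a cell is the largest component of the graph induced on it. By Eq. (7), there is a sequence $\varepsilon_N\to0$ such that, with probability at least $1-\varepsilon_N^2$, a given core has at least $n=\lceil(1-\varepsilon_N)\theta u\rceil$ vertices and volume at least $(1-\varepsilon_N)\nu u$ within its cell. We then call the cell *good*.

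A block is *good* if it has at least $j'=\lceil(1-\varepsilon_N)j\rceil$ good cells, and the cores of any two of its good cells are joined by an edge. The first condition fails with probability at most $\varepsilon_N$, by Markov's inequality. The second fails with probability at most $j^2e^{-n^2r(w)}$, which vanishes by Eq. (12). Hence whp all but $o(N/w)$ blocks are good.

In each good block we keep exactly $j'$ good cells, and in each kept core we mark exactly $n$ vertices. Every good block then has $j'n=(\theta+o(1))w$ marked vertices. These choices use only the positions and the edges inside blocks, on which we now condition.

Fix $0<\eta\le1/2$ and introduce the truncated kernel

$$J(t)=\big[\max(|t|,\eta)^{-\alpha}-\eta^\alpha\big]_+ .$$

It is Lipschitz, nonincreasing in $|t|$, and zero for $|t|\ge1/\eta$. It increases to $|t|^{-\alpha}$ as $\eta\downarrow0$. From here on, error terms may depend on $\eta$, but they are uniform over partitions and valid on one event of probability tending to one.

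For distinct good blocks $B,B'$ with midpoints $x_B,x_{B'}$, set

$$p_{BB'}=(b/\ell)^\alpha J\big((x_B-x_{B'})/\ell\big).$$

For large $N$ we have $p_{BB'}\le r(x-y)$ for all $x\in B$ and $y\in B'$, because $w\ll\ell$ and the subtracted constant $\eta^\alpha$ absorbs the approximation error. By independent thinning we can therefore select *test edges* of $G_N$, so that each pair of marked vertices in $B\times B'$ carries one independently with probability exactly $p_{BB'}$.

The mean number of test edges is $O(N\ell^{-\sigma})$, and the mean number meeting a given cell is $O(u\ell^{-\sigma})=o(1)$. Call a test edge *crowded* if another test edge meets one of its two end cells. By independence and Markov's inequality, whp only $o(N\ell^{-\sigma})$ test edges are crowded.

Consider any coloring of the good blocks, with any number of colors. Let $E_A$ be the union of the blocks of color $A$, rescaled by $1/\ell$, and let $a_A=|E_A|$. Then $\sum_Aa_A=(1+o(1))N/\ell$. Define the nonlocal perimeter

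$$\mathrm{Per}(E)=\int_E\int_{\mathbb R\setminus E}J(x-y)\,dy\,dx.$$

Let $Y$ count the test edges between blocks of different colors. Its conditional mean is $(j'n)^2$ times the sum of $p_{BB'}$ over unordered pairs of such blocks. We replace this sum by an integral, using $w\ll\ell$. The bad blocks and the exterior of the segment contribute $o(N/\ell)$ to $\sum_A\mathrm{Per}(E_A)$, because $J$ is bounded with bounded support. The result is

$$\mathbb EY=\frac{\theta^2b^\alpha\ell^{1-\sigma}}{2}\sum_A\mathrm{Per}(E_A)+o(N\ell^{-\sigma}). \tag{13}$$

For fixed $\xi>0$, the Chernoff bound gives

$$\mathbb P\big(Y\le\mathbb EY-\xi N\ell^{-\sigma}\big)\le\exp(-c_\eta\xi^2N\ell^{-\sigma}).$$

The variable $Y$ depends on the coloring only through which blocks within distance $\ell/\eta$ share a color. To encode this relation, it suffices to give for each block the nearest block of its color to the left within that distance, if there is one. The number of different variables $Y$ is therefore at most

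$$\big(1+\ell/(\eta w)\big)^{N/w}=\exp\big(o(N\ell^{-\sigma})\big),$$

by Eq. (12). A union bound shows that whp $Y\ge\mathbb EY-o(N\ell^{-\sigma})$ for all colorings simultaneously.

Now take an arbitrary partition of $G_N$. In each good block, look for a kept core contained in a single community. If there is one, call it the *reference core* and color the block with that community. Otherwise color the block with any community. A kept cell is *stray* if its core is not contained in the community that colors its block. Let $H$ be the number of stray cells.

Each stray cell accounts for a cut edge inside its block. If its core meets several communities, we take a cut edge within the core, which exists by connectedness. If not, we take an edge from its core to the reference core, which exists because the block is good. These edges are all distinct, so at least $H$ edges are cut inside blocks.

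A test edge counted by $Y$ is cut unless it has an endpoint in a stray cell. Each stray cell meets at most one uncrowded test edge. Hence at least $Y-H-o(N\ell^{-\sigma})$ edges are cut between blocks. On adding the two counts, $H$ cancels, and Eq. (13) gives

$$W\ge\frac{\theta^2b^\alpha\ell^{1-\sigma}}{2}\sum_A\mathrm{Per}(E_A)-o(N\ell^{-\sigma}). \tag{14}$$

The same coloring controls the volumes. Put $M=F_0+1$. We need only consider partitions with $F\le M$, and for these

$$H\le W=O(N\ell^{-\sigma})=o(N/u). \tag{15}$$

Let $z_A$ be $w/(j'\ell)$ times the number of stray cells in blocks of color $A$. Then $0\le z_A\le a_A$ and $\sum_Az_A=o(N/\ell)$. The community $A$ contains $(a_A-z_A)j'\ell/w$ whole kept cores, so

$$\mathrm{vol}(A)\ge(1-\varepsilon_N)^2\nu\ell\,(a_A-z_A).$$

The function $t\min(t,M)$ is $2M$-Lipschitz and at most $t^2$ for $t\ge0$. Therefore

$$\frac{S}{\nu^2N\ell}\ge\frac\ell N\sum_Aa_A\min(a_A,M)-o(1). \tag{16}$$

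It remains to solve a deterministic problem on the line. We use the one-dimensional Riesz rearrangement inequality [23], in a quantitative form that is easily derived. Let $E$ be a finite union of intervals of total length $a$, and let $x:(0,a)\to E$ be its increasing, length-preserving parametrization. Since $|x(t')-x(t)|\ge|t'-t|$,

$$\mathrm{Per}(E)-\mathrm{Per}([0,a])=\int_0^a\!\!\int_0^a\big[J(t'-t)-J(x(t')-x(t))\big]\,dt\,dt'\ge0. \tag{17}$$

Fix $0<\zeta\le1/10$. We call $E$ *regular* if $|a-1|\le\zeta$ and the interval $I=[x(\zeta),x(a-\zeta)]$ satisfies $|I\setminus E|\le\zeta$. Suppose the first condition holds and the second fails. Then $x(t')-x(t)\ge t'-t+\zeta$ whenever $t<\zeta$ and $t'>a-\zeta$. Because $-J'\ge1/8$ on $(1/2,2)$, the difference in Eq. (17) is then at least $\zeta^3/8$, for every $\eta\le1/2$.

For an interval, direct integration gives

$$\frac{1-\sigma}{2}\mathrm{Per}([0,a])=a\,\psi_\eta(a),\qquad \psi_\eta(a)=(1-\sigma)\int_0^\infty J(t)\min(t/a,1)\,dt.$$

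The function $\psi_\eta$ is continuous and nonincreasing in $a$, and it increases to $a^{-\sigma}/\sigma$ as $\eta\downarrow0$. Consequently

$$\min\{\psi_\eta(a)+a,\,M\}\longrightarrow\min\{a^{-\sigma}/\sigma+a,\,M\} \tag{18}$$

uniformly in $a>0$. Indeed, for small $\eta$ both sides equal $M$ outside a fixed compact subset of $(0,\infty)$, and Dini's theorem applies on that subset. Let $e_\eta\to0$ denote the uniform error. The limit in Eq. (18) has its unique minimum $F_0$ at $a=1$, and stays bounded away from $F_0$ when $|a-1|>\zeta$.

We insert Eqs. (14) and (16) into Eq. (6), and apply Eqs. (17) and (18) to each color. This gives a constant $c(\zeta)>0$, independent of $\eta$, such that whp every partition with $F\le M$ satisfies

$$F\ge F_0-e_\eta+c(\zeta)\,\frac\ell N\sum_{A:\ E_A\text{ not regular}}a_A-o(1). \tag{19}$$

Since $\eta$ is arbitrary, whp $\min F\ge F_0-o(1)$. Combined with Eq. (11) and $F\ge0$, this shows that for the partition in (c), $\limsup\mathbb E[(F-F_0)_+;\Omega]$ can be made arbitrarily small by the choice of $R$ and $\varepsilon'$. Markov's inequality and Eq. (6) now prove (a) and the near-optimality in (c). The nesting in (c) is immediate. Being pendant does not depend on the tiling, and an edge that joins two coarse dyadic tiles also joins two fine ones.

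To prove (b), choose $\varepsilon$ and $\eta$ so that $\varepsilon F_0+e_\eta<\min\{1,\zeta c(\zeta)/2\}$. By (a) and Eq. (19), the colors of an $\varepsilon$-optimal partition that are not regular have total measure at most $\zeta N/\ell$. There are thus at least $(1-3\zeta)N/\ell$ regular colors.

Each regular color has an interval $I_A$ of length between $1-3\zeta$ and $1$, with $|I_A\setminus E_A|\le\zeta$. The sets $E_A$ are disjoint, so two such intervals overlap in length at most $2\zeta$. We trim $\zeta$ from both ends of each and multiply by $\ell$. This gives disjoint open intervals of length $(1-O(\zeta))\ell$ and total length $(1-O(\zeta))N$.

Blocks of color $A$ fill all but a fraction $O(\zeta)$ of the corresponding interval. By Eq. (15), only a vanishing fraction of all kept cells are stray. Hence at least $(\theta-O(\zeta))N$ marked vertices lie both in one of these intervals and in its community. They are all large, because $n\to\infty$, and so are the vertices of the largest component. By Eq. (9), with $\theta^+<\theta+\zeta$, only $O(\zeta)N$ large vertices are left over. Renaming $\zeta$ completes the proof of (b).

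Three consequences deserve mention. First, cutting the segment into equal intervals without sparing pendant edges, in the manner of Ref. [12], gives Eq. (5) with $\theta=\phi=1$. The true value of $1-Q^*$ is smaller by the factor $(\theta\phi^{\alpha-1})^{2/\alpha}$, which is strictly less than one at every finite average degree. Second, the origin of the tiling in (c) is arbitrary. To leading order, fluctuations in the positions therefore do not select the boundaries between communities. Third, at each intermediate scale the giant component consists, up to $o(N)$ vertices, of about $\theta N/s$ optimal communities of size $s\simeq\theta\ell$. Dividing $\gamma$ by $2^\alpha$ doubles $s$. This is the counterpart, for modularity, of the $1/s$ law observed in Ref. [1]. It is not a statement about the Girvan–Newman algorithm itself.

In conclusion, we have found the leading term of $1-Q^*$ and the form of all nearly optimal partitions in the one-feature social distance model. The results cover the whole percolating phase with $1<\alpha<2$, at every intermediate resolution. For $\alpha>2$ the mean number of edges passing over a point is finite and, as on the lattice [24], there is no infinite component. The marginal case $\alpha=2$ is not covered. Neither is the model with several features, for which results on related graphs without small separators [25] suggest a different behavior.
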